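# Normalising LTL without exponential blow-up

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sickert and Esparza showed that every LTL formula of length $n$ is equivalent to a $\Delta_2$-formula of length $2^{O(n)}$, and conjectured that their procedure is asymptotically optimal. We refute this: length $n^{O(\log\log n)}$ suffices. If the output may share subformulas, normalisation takes polynomial time. In particular, the Rabin index of an LTL formula is polynomial in its length. If the *input* may share subformulas, we prove that exponential blow-up is unavoidable.

## 1. Introduction

The *length* $|\varphi|$ of a formula is the number of nodes of its syntax tree. Its *DAG size* is the number of its distinct subformulas.

**Previous results.** Chang, Manna and Pnueli [5], building on [10], showed that every LTL formula is equivalent to one in the class $\Delta_2$. Their procedure is non-elementary. Sickert and Esparza [12] obtained length $2^{2n+O(1)}$, with up to $2^n$ disjuncts, and conjectured that their procedure is asymptotically optimal [12, §9].

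Esparza, Rubio and Sickert [7, 8] gave a rewrite system and a simpler proof, again with blow-up $2^{O(n)}$, and noted that no lower bound was known. To my knowledge, $2^{O(n)}$ has remained the best bound for both the length and the DAG size of the output. It is the bound used in recent work such as [16].

**New results.**

**Theorem 1.** *Every LTL formula of length $n$ is equivalent to a $\Delta_2$-formula*
$$\bigvee_{s=0}^{k}(\mathsf{GF}\chi_s\wedge\tau_s),\qquad \chi_s\in\Sigma_1,\quad \tau_s\in\Sigma_2,\quad k=n^{O(1)},$$
*over the same atomic propositions. It can be chosen to satisfy either one of the following:*

*(a) its length is $n^{O(\log\log n)}$;*

*(b) its DAG size is $n^{O(1)}$, and the DAG is computable in polynomial time.*

**Corollary 2.** *Every LTL formula of length $n$ has an equivalent very weak alternating automaton of height 2 with $n^{O(1)}$ states. It also has an equivalent deterministic Rabin automaton with $2^{2^{O(n)}}$ states and $n^{O(1)}$ pairs.*

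The construction of [12] gives $2^{O(n)}$ states and $2^n$ pairs, respectively.

**Theorem 3.** *There are formulas $\varphi_n$ of DAG size $O(n)$, over two propositions, such that every equivalent $\Delta_2$-formula has DAG size at least $2^n-1$. Every equivalent weak alternating automaton of height 2 has at least $2^n-1$ states.*

So the conjecture fails for the measure in which the main bound of [12] is stated, and holds when the input is measured by DAG size. I do not know whether polynomial *length* is achievable. I have not optimised the exponents.

**Method and credit.** The normal form of [12] guesses the set of subformulas that hold infinitely often. We guess a single polynomially bounded integer instead. Section 3 reduces the nesting of "infinitely often" questions to $O(\log n)$, in the style of Spira [13] and Brent [3]. Section 4 takes a weighted count of the positive answers, as Gottlob [9] did for trees of NP queries. Negative answers are recovered from the count, as with Berkowitz's pseudo-complements [2]. Section 5 inserts the result into the rewrite rules of [6, 12]. Section 6 computes the counts by short formulas.

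## 2. Preliminaries

As in [12], formulas are built from $\mathsf{tt},\mathsf{ff}$ and literals by $\wedge,\vee,\mathsf X,\mathsf U,\mathsf M,\mathsf W,\mathsf R$. They are interpreted on infinite words. At position $i$:

- $\alpha\,\mathsf U\,\beta$ holds if $\beta$ holds at some $j\ge i$ and $\alpha$ holds on $[i,j)$;
- $\alpha\,\mathsf M\,\beta$ holds if $\alpha$ holds at some $j\ge i$ and $\beta$ holds on $[i,j]$;
- $\alpha\,\mathsf W\,\beta$ holds if $\alpha\,\mathsf U\,\beta$ holds or $\alpha$ holds on $[i,\infty)$;
- $\alpha\,\mathsf R\,\beta$ holds if $\alpha\,\mathsf M\,\beta$ holds or $\beta$ holds on $[i,\infty)$.

Put $\mathsf F\alpha=\mathsf{tt}\,\mathsf U\,\alpha$ and $\mathsf G\alpha=\mathsf{ff}\,\mathsf R\,\alpha$. All connectives are monotone. We write $\neg\varphi$ for the negation of $\varphi$ pushed to the leaves. This exchanges $\mathsf U$ with $\mathsf R$ and $\mathsf M$ with $\mathsf W$, and preserves length.

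The class $\Sigma_1$ consists of the formulas without $\mathsf W,\mathsf R$, and $\Pi_1$ of those without $\mathsf U,\mathsf M$. The class $\Sigma_2$ is the closure of $\Pi_1$ under $\wedge,\vee,\mathsf X,\mathsf U,\mathsf M$, and $\Pi_2$ is its dual. The class $\Delta_2$ is the closure of $\Sigma_2\cup\Pi_2$ under $\wedge,\vee$.

We identify $\mathsf{tt},\mathsf{ff}$ with $1,0$, and write $[P]$ for the truth value of a statement $P$. On a given word, $\alpha\approx\beta$ means that $\alpha$ and $\beta$ agree at all but finitely many positions. Since all connectives look only to the future, $\approx$ is a congruence. The following facts are immediate.

**(E1)** $\mathsf F\alpha\approx[\alpha\not\approx\mathsf{ff}]$ and $\mathsf G\alpha\approx[\alpha\approx\mathsf{tt}]$.

**(E2)** If $\beta\not\approx\mathsf{ff}$, then $\alpha\,\mathsf U\,\beta$ and $\alpha\,\mathsf W\,\beta$ agree everywhere. If $\alpha\not\approx\mathsf{ff}$, then $\alpha\,\mathsf M\,\beta$ and $\alpha\,\mathsf R\,\beta$ agree everywhere.

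Threshold functions have monotone formulas of polynomial length, constructible in polynomial time: unfold one output of the logarithmic-depth sorting network of [1]. We use this as follows.

**Sum rule.** Let $q_1,\dots,q_k$ be multiples of $A$ with $|q_i|\le rA$, where $A,r$ are positive integers. Then $[q_1+\dots+q_k\ge t]$ is a threshold function of the bits $[q_i\ge jA]$, $-r<j\le r$. It is therefore a positive Boolean combination of these bits of length $(2kr)^{O(1)}$.

## 3. Balancing

Add a unary connective $\mathsf{Fin}$. The formula $\mathsf{Fin}\,\alpha$ holds everywhere if $\alpha\approx\mathsf{ff}$, and nowhere otherwise. Put $\mathsf{Inf}\,\alpha=\mathsf{Fin}\,\mathsf{Fin}\,\alpha$. The relation $\approx$ remains a congruence.

Let $\mathcal F$ be the set of formulas built from constants and literals by $\wedge,\vee,\mathsf X,\mathsf U,\mathsf M,\mathsf{Fin}$. The *depth* of such a formula is the nesting depth of $\mathsf{Fin}$. The rules
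$$\alpha\,\mathsf W\,\beta\approx(\alpha\,\mathsf U\,\beta)\vee\mathsf{Fin}\,\neg\alpha,\qquad \alpha\,\mathsf R\,\beta\approx(\alpha\,\mathsf M\,\beta)\vee\mathsf{Fin}\,\neg\beta\tag{1}$$
translate LTL into $\mathcal F$, but may give exponential length and linear depth.

**Proposition 4.** *From an LTL formula $\varphi$ of length $n$ one can compute, in polynomial time, a formula $\varphi^*\in\mathcal F$ of length $n^{O(1)}$ and depth $O(\log n)$ such that $\varphi^*\approx\varphi$ on every word.*

The rest of this section proves the proposition, by recursion on length.

### 3.1 Contexts and cuts

A *context* $K$ is an LTL formula with exactly one special leaf $\square$, the hole. We write $K[\xi]$ for the result of filling it with $\xi$. Every context is a composition of *elementary* contexts. These consist of one connective applied to $\square$ and, if the connective is binary, to a side formula $\gamma$.

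Fix a word. An elementary context is

- an *F-cut* if it is $\gamma\,\mathsf U\,\square$ or $\square\,\mathsf M\,\gamma$ with $\gamma\approx\mathsf{tt}$;
- a *G-cut* if it is $\gamma\,\mathsf R\,\square$ or $\square\,\mathsf W\,\gamma$ with $\gamma\approx\mathsf{ff}$.

Up to $\approx$, these map $\xi$ to $\mathsf F\xi$ and $\mathsf G\xi$, respectively.

**Lemma 5.** *If $K$ contains a cut, then for every $\xi$ we have $K[\xi]\approx K[\mathsf{ff}]$ or $K[\xi]\approx K[\mathsf{tt}]$.*

*Proof.* Write $K=K'[K'']$, where the outermost elementary context of $K''$ is a cut. By (E1), each of $K''[\mathsf{ff}]$, $K''[\xi]$, $K''[\mathsf{tt}]$ is $\approx$ to a constant. By monotonicity, these three constants are nondecreasing. So the middle one equals one of the others. ∎

Call $K$ *bad* if it has a cut and its innermost cut is a G-cut. Otherwise call it *good*. Let $\bar K$ be the dual context, so that $\neg(K[\xi])=\bar K[\neg\xi]$. Duality exchanges the two kinds of cut. Hence, if $K$ is bad, then $\bar K$ is good.

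Assume from now on that $\psi^*$ is already defined whenever $|\psi|\le|K|$. We define a formula $b_K\in\mathcal F$ whose value at every position of every word is $[K\text{ is bad}]$. Put $b_\square=\mathsf{ff}$. For $K=K'[C]$ with $C$ elementary, put
$$b_K=\begin{cases}\mathsf{Fin}(\gamma^*)\vee b_{K'}&\text{if $C$ is }\gamma\,\mathsf R\,\square\text{ or }\square\,\mathsf W\,\gamma,\\ \mathsf{Inf}((\neg\gamma)^*)\wedge b_{K'}&\text{if $C$ is }\gamma\,\mathsf U\,\square\text{ or }\square\,\mathsf M\,\gamma,\\ b_{K'}&\text{otherwise.}\end{cases}$$
Then $g_K=\mathsf{Fin}\,b_K$ has the value $[K\text{ is good}]$.

### 3.2 Translating contexts

We construct a context $D_K$ over the connectives of $\mathcal F$. Its hole occurs exactly once and lies outside the scope of every $\mathsf{Fin}$. On every word and for every $\xi$, it satisfies
$$D_K[\xi]\approx K[\xi]\quad\text{if $K$ is good or $\xi$ is $\approx$ to a constant.}\tag{2}$$

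**Elementary contexts.** Put $D_\square=\square$. For the connectives $\wedge,\vee,\mathsf X,\mathsf U,\mathsf M$, just replace $\gamma$ by $\gamma^*$. The remaining cases are:

| $K$ | $D_K$ |
|---|---|
| $\gamma\,\mathsf W\,\square$ | $(\gamma^*\,\mathsf U\,\square)\vee\mathsf{Fin}((\neg\gamma)^*)$ |
| $\square\,\mathsf R\,\gamma$ | $(\square\,\mathsf M\,\gamma^*)\vee\mathsf{Fin}((\neg\gamma)^*)$ |
| $\gamma\,\mathsf R\,\square$ | $(\gamma^*\vee\mathsf{Fin}\,\gamma^*)\,\mathsf M\,\square$ |
| $\square\,\mathsf W\,\gamma$ | $(\gamma^*\vee\mathsf{Fin}\,\gamma^*)\,\mathsf M\,(\gamma^*\vee\square)$ |

The first two rows satisfy (2) by (1). Consider the last two. If $\gamma\not\approx\mathsf{ff}$, use (E2) and $\xi\,\mathsf U\,\gamma\equiv\gamma\,\mathsf M\,(\gamma\vee\xi)$. If $\gamma\approx\mathsf{ff}$, then $K$ is bad, $D_K[\xi]\approx\xi$ and $K[\xi]\approx\mathsf G\xi$. These agree for constant $\xi$.

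**Composition.** Let $K=K_1[K_2]$, and suppose that $D_{K_1}$ and $D_{K_2}$ satisfy (2). Put $b=b_{K_1}$, $g=g_{K_1}$, $\alpha=(\neg K_2[\mathsf{ff}])^*$ and
$$t_c=\mathsf{Inf}\big(K[c]^*\wedge(\neg K_1[\mathsf{ff}])^*\big)\qquad(c\in\{\mathsf{ff},\mathsf{tt}\}).$$
Define $D_K=D_{K_1}[J[D_{K_2}]]$, where
$$J=(b\wedge t_{\mathsf{ff}})\vee\Big((g\vee t_{\mathsf{tt}})\wedge\big(b\ \mathsf U\ (\square\wedge(g\vee\alpha))\big)\Big).$$

To verify (2), suppose that $K$ is good or $\xi$ is $\approx$ to a constant. If $K$ is good, so is $K_2$. In either case, therefore, $\eta:=D_{K_2}[\xi]\approx K_2[\xi]$.

If $K_1$ is good, then $J[\eta]\approx\mathsf{ff}\,\mathsf U\,\eta\approx\eta$. Hence $D_K[\xi]\approx K_1[\eta]\approx K[\xi]$.

Now let $K_1$ be bad. Then
$$J[\eta]\approx t_{\mathsf{ff}}\vee\big(t_{\mathsf{tt}}\wedge\mathsf F(\eta\wedge\alpha)\big).$$
Either $\xi$ is $\approx$ to a constant, or $K$ is good and so $K_2$ contains a cut. Using Lemma 5 in the second case, we get $\eta\approx K_2[c]$ for a constant $c$. Choose $c=\mathsf{ff}$ if possible.

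Since $K_2[\mathsf{ff}]$ implies $K_2[\mathsf{tt}]$, this choice gives $\mathsf F(\eta\wedge\alpha)\approx c$. Since $t_{\mathsf{ff}}$ implies $t_{\mathsf{tt}}$, we obtain $J[\eta]\approx t_c$.

By monotonicity, $t_c$ is false exactly when $K[c]\approx K_1[\mathsf{ff}]$. When $t_c$ is true, Lemma 5 for $K_1$ gives $K[c]\approx K_1[\mathsf{tt}]$. In both cases $K_1[t_c]\approx K[c]$. As $t_c$ is constant along the word,
$$D_K[\xi]\approx D_{K_1}[t_c]\approx K_1[t_c]\approx K[c]\approx K[\xi].$$

**Choice of decomposition.** Let $K\ne\square$ be non-elementary, of length $k$. The numbers $|C|-1$ of its elementary contexts $C$ sum to $k-1$. Taking a weighted median, write $K=K_1[C[K_2]]$ with $C$ elementary and $|K_1|,|K_2|\le(k+1)/2$. Since $k\ge3$, both lengths are at most $2k/3$. Construct $D_{K_1}$ and $D_{K_2}$ recursively, and compose twice.

### 3.3 Translating formulas

For $n=|\varphi|<18$, use (1). Otherwise descend from the root, always into a largest child, until first reaching a subformula $\xi$ with $|\xi|\le2n/3$. Then $|\xi|>n/3-1/2$. So $\varphi=K[\xi]$ with $|K|,|\xi|\le3n/4$. Put
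$$e=\mathsf{Fin}\big(K[\mathsf{tt}]^*\wedge D_{\bar K}[(\neg\xi)^*]\big),$$
$$\varphi^*=\big(g_K\wedge D_K[\xi^*]\big)\vee\Big(b_K\wedge\big(K[\mathsf{ff}]^*\vee(K[\mathsf{tt}]^*\wedge e)\big)\Big).$$

If $K$ is good, then $\varphi^*\approx\varphi$ by (2). If $K$ is bad, then $\bar K$ is good, so $D_{\bar K}[(\neg\xi)^*]\approx\neg\varphi$. Thus $e$ has the value $[\varphi\approx K[\mathsf{tt}]]$. Lemma 5 and monotonicity now give $\varphi^*\approx\varphi$.

**Length.** Below, $c_1$ and $c_2$ are absolute constants. Suppose that $|\psi^*|\le a|\psi|^p$ for all $|\psi|<n$, where $a\ge1$ and $p\ge4$.

Consider a context $K$ of length $k<n$. Its side formulas have total length less than $k$, so $|b_K|\le4ak^p$. Apart from its two recursive calls, $D_K$ consists of boundedly many connectives, formulas $\psi^*$ with $|\psi|\le k$, and formulas $b_{K'}$ with $|K'|\le k$. These contribute at most $c_1ak^p$. Since $2(2/3)^p<1/2$, induction gives $|D_K|\le2c_1ak^p$.

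It follows that $|\varphi^*|\le c_2a(3n/4)^p$. Choose $p$ with $c_2(3/4)^p\le1$, and choose $a$ to cover $n<18$. Then $|\varphi^*|\le an^p$.

**Depth.** Holes never lie under $\mathsf{Fin}$, so composing translated contexts takes the maximum of their depths. Thus the depth of $D_K$ exceeds by at most a constant the largest depth of a formula $\psi^*$ with $|\psi|\le|K|$. The largest depth $h(n)$ for length at most $n$ therefore satisfies $h(n)\le h(3n/4)+O(1)$.

The recursion runs in time polynomial in the length of its output. This proves Proposition 4. ∎

## 4. Counting

Fix $\varphi$ of length $n$. Let $\psi_1,\dots,\psi_m$ be its subformulas with top connective $\mathsf U$ or $\mathsf M$. If $m=0$, Theorem 1 is trivial, so assume $m\ge1$.

The formulas $\mathsf{Fin}\,\psi_1^*,\dots,\mathsf{Fin}\,\psi_m^*$ have total length $N=n^{O(1)}$ and depth $h=O(\log n)$. Their occurrences of $\mathsf{Fin}$, ordered by nesting, form a forest with roots $v_1,\dots,v_m$.

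For a node $v$ of this forest, take the argument of that occurrence of $\mathsf{Fin}$. Replace the subformula at each child of $v$ by a separate variable. The result is a $\Sigma_1$-formula $\sigma_v$, in which each variable occurs once and unnegated.

On a word $w$, let $y_v$ be the truth value of the occurrence $v$, and let $x_v=1-y_v$. Then
$$x_v=\big[\,w\models\mathsf{GF}\,\sigma_v\big((y_u)_{u\text{ child of }v}\big)\big],\qquad y_v=1-x_v.\tag{3}$$
In particular, $x_{v_i}=[w\models\mathsf{GF}\psi_i]$.

**Lemma 6.** *One can compute $L=O(\log n)$ and powers of two $A_v\in[1,2^L]$ such that:*

*(i) $A_u\ge2A_v$ whenever $u$ is a child of $v$;*

*(ii) for every $r\ge1$, the subtree of $v$ has fewer than $4r$ nodes $u$ with $A_u\le rA_v$.*

*Proof.* Put $\omega(v)=1+2\sum_{u\text{ child of }v}\omega(u)$, so that $\omega(v)\le N2^h$. Let $L=\lceil\log_2(N2^h)\rceil$ and $A_v=2^{L-\lfloor\log_2\omega(v)\rfloor}$. Part (i) follows from $\omega(v)\ge2\omega(u)$.

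By induction, the sum of $\omega$ over the subtree of $v$ is at most $2\omega(v)$. If $A_u\le rA_v$, then $\omega(u)>\omega(v)/(2r)$. This gives (ii). ∎

Define two integers depending on the word:
$$c(v)=\sum_{u\text{ in the subtree of }v}A_ux_u,\qquad c^+(v)=c(v)+A_vy_v.$$
Both lie in $[0,N2^L]$, a range of polynomial size.

A *test* for a condition $P$ on words is a $\Sigma_1$-formula $\langle P\rangle$ such that $\langle P\rangle\approx[P]$ on every word. Tests can be combined by $\wedge$ and $\vee$, and hence by the sum rule.

**Proposition 7.** *All conditions $c(v)\ge t$ and $c^+(v)\ge t$ have tests. These can be chosen (a) of length $n^{O(\log\log n)}$, or (b) as nodes of a single DAG computable in polynomial time.*

Part (a) is proved in Section 6.

*Proof of (b).* For all integers $Z$ and $t$ we have
$$[Z+A_vx_v\ge t]\approx[Z\ge t]\vee\Big([Z\ge t-A_v]\wedge\mathsf F\,\sigma_v\big(([Z+A_uy_u\ge t])_{u\text{ child of }v}\big)\Big).\tag{4}$$
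This is clear if $Z\ge t$ or $Z<t-A_v$. Otherwise $[Z+A_uy_u\ge t]=y_u$, because $A_u\ge A_v$. Both sides are then $\approx x_v$, by (3) and (E1).

Work upwards from the leaves. At $v$, take $Z=\sum_{u\text{ child of }v}c(u)$. The quantity $Z+A_uy_u$ is the same sum with $c(u)$ replaced by $c^+(u)$. So the sum rule supplies tests for all conditions on the right of (4), and (4) gives a test for $c(v)\ge t$. Since $c^+(v)=Z+A_v$, we also have a test for $c^+(v)\ge t$.

Only polynomially many pairs $(v,t)$ need a nonconstant test. Each pair adds polynomially many nodes to the DAG. ∎

## 5. Proof of Theorem 1

Let $Z=\sum_{i=1}^m c(v_i)$, so that $0\le Z\le N2^L$. Proposition 7 and the sum rule give tests for $Z\ge s$ and for $Z+A_{v_i}y_{v_i}\ge s+1$. Put
$$\pi_{i,s}=\mathsf G\,\neg\langle Z+A_{v_i}y_{v_i}\ge s+1\rangle\in\Pi_1.$$
This formula has two properties:

- If $Z\ge s$ and $x_{v_i}=0$, then the test is $\approx\mathsf{tt}$, so $\pi_{i,s}$ is false at *every* position.
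- If $Z=s$, then $\pi_{i,s}\approx x_{v_i}$.

We now use the rewrite rules of [6, 12], with $\pi_{i,s}$ in place of the guess that $\psi_i$ holds infinitely often. For subformulas $\psi$ of $\varphi$, define $P_s(\psi)\in\Pi_1$ and $T_s(\psi)\in\Sigma_2$ by
$$\begin{aligned}
P_s(\psi_i)&=(P_s(\alpha)\ \mathsf W\ P_s(\beta))\wedge\pi_{i,s}&&\text{if }\psi_i=\alpha\,\mathsf U\,\beta,\\
P_s(\psi_i)&=(P_s(\alpha)\ \mathsf R\ P_s(\beta))\wedge\pi_{i,s}&&\text{if }\psi_i=\alpha\,\mathsf M\,\beta,\\
T_s(\alpha\,\mathsf W\,\beta)&=T_s(\alpha)\ \mathsf U\ (T_s(\beta)\vee\mathsf GP_s(\alpha)),\\
T_s(\alpha\,\mathsf R\,\beta)&=(T_s(\alpha)\vee\mathsf GP_s(\beta))\ \mathsf M\ T_s(\beta).
\end{aligned}$$
Both maps fix constants and literals and commute with the remaining connectives.

**Lemma 8.** *Fix a word. If $Z\ge s$, then $P_s(\psi)$ and $T_s(\psi)$ each imply $\psi$ at every position. If $Z=s$, then $P_s(\psi)\approx\psi$, and $T_s(\psi)$ agrees with $\psi$ at every position.*

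*Proof.* We use induction on $\psi$. For $P_s$, only the case $\psi=\psi_i$ needs an argument. If $x_{v_i}=0$, then $P_s(\psi)$ is false everywhere and $\psi\approx\mathsf{ff}$. If $x_{v_i}=1$, then by (E2) weakening the top connective of $\psi$ changes no truth value. Both claims then follow from the induction hypothesis and the properties of $\pi_{i,s}$.

For $T_s$, the implication follows from the claim for $P_s$ and the equivalences
$$\alpha\,\mathsf W\,\beta\equiv\alpha\,\mathsf U\,(\beta\vee\mathsf G\alpha),\qquad \alpha\,\mathsf R\,\beta\equiv(\alpha\vee\mathsf G\beta)\,\mathsf M\,\beta.$$
For the converse, let $Z=s$ and let $\alpha\,\mathsf W\,\beta$ hold at position $j$. If $\alpha\,\mathsf U\,\beta$ holds there, apply the induction hypothesis. Otherwise $\alpha$, and hence $T_s(\alpha)$, holds from $j$ on. Since $P_s(\alpha)\approx\alpha$, the formula $\mathsf GP_s(\alpha)$ holds at some later position. So $T_s(\alpha\,\mathsf W\,\beta)$ holds at $j$. The case of $\mathsf R$ is the same, with $\beta$ in place of $\alpha$. ∎

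A word satisfies $\mathsf{GF}\langle Z\ge s\rangle$ exactly when $Z\ge s$. By Lemma 8,
$$\varphi\equiv\bigvee_{s=0}^{N2^L}\big(\mathsf{GF}\langle Z\ge s\rangle\wedge T_s(\varphi)\big).$$
Indeed, every disjunct implies $\varphi$, and every model of $\varphi$ satisfies the disjunct with $s=Z$.

The formula $T_s(\varphi)$ has $O(n^2)$ nodes when each $\pi_{i,s}$ is counted as a leaf. So the whole disjunction has polynomial length when the tests of Proposition 7 are counted as leaves. The two parts of Theorem 1 follow from the two parts of that proposition. ∎

## 6. Short tests

We prove Proposition 7(a). Unfolding the DAG of Section 4 could lose a polynomial factor at each of $O(\log n)$ levels. Instead, we repeatedly halve the range of levels. After each halving, we reduce the counters modulo a suitable power of two.

### 6.1 The recursive problem

A *$d$-piece* is a connected set $S$ of forest nodes, with top node $\rho$, such that $A_v<2^dA_\rho$ for all $v\in S$. Its *frontier* $\partial S$ consists of the children of nodes of $S$ that are not in $S$.

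For an integer $r\ge2$, a *$(d,r)$-problem* consists of a $d$-piece $S$ and a set $I\subseteq\partial S$ with $A_u\le rA_\rho$ for all $u\in I$. Every $v\in S$ has $A_v\le 2^{d-1}A_\rho$, so Lemma 6(ii) gives
$$|I|<4r,\qquad\sum_{v\in S}A_v\le4^dA_\rho.\tag{5}$$

An *input* to the problem consists of

- a word;
- arbitrary bits $y_u$ for $u\in\partial S$;
- for each $u\in I$, an arbitrary multiple $z_u$ of $A_u$ in $[0,rA_\rho]$.

Given an input, define $x_v,y_v$ for $v\in S$ by (3). Put $Z=\sum_{u\in I}z_u$. The two *outputs* are
$$H=Z+\sum_{v\in S}A_vx_v,\qquad H^+=H+A_\rho y_\rho.$$
All summands are multiples of $A_\rho$, and we apply the sum rule with this unit.

Formulas access the bits and numbers of the input through two kinds of Boolean variable:

- *counter variables* $[z_u\ge j]$ and $[z_u+A_uy_u\ge j]$, for $u\in I$ and integers $j$;
- *plain variables* $y_u$, for $u\in\partial S\setminus I$.

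A *template* is a tree built from constants and these variables by $\wedge$, $\vee$ and gates $\mathsf F\sigma_v(\cdots)$. Such a gate has one argument for each child of $v$ and counts as one node. A template has *cost* at most $B$ if at most $B$ of its nodes are not plain variables, and each plain variable occurs at most $B$ times.

Let $B(d,r)$ be the least bound with the following property. For every $(d,r)$-problem, each output $Q\in\{H,H^+\}$ and every integer $t$, some template of cost at most $B(d,r)$ is $\approx[Q\ge t]$ on all inputs. All implied constants below are absolute.

**Lemma 9.** $B(1,r)\le r^{O(1)}$.

*Proof.* Here $S=\{\rho\}$ and $H^+=Z+A_\rho$, so the sum rule handles $H^+$. For $H$, use (4), but supply the plain variable $y_u$ directly as the argument for each child $u\notin I$. This needs at most $|I|+2$ applications of the sum rule. ∎

**Lemma 10 (halving).** $B(2d,r)\le B(d,r')^2$, *where* $r'=4r^2+16^d$.

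*Proof.* Let $(S,I)$ be a $(2d,r)$-problem, and let $S_0=\{v\in S:A_v<2^dA_\rho\}$. This is a $d$-piece. Each component $S_u$ of $S\setminus S_0$, with top node $u$, is also a $d$-piece.

Each pair $(S_u,I\cap\partial S_u)$ is a $(d,r')$-problem. Its output $H_u$ is a multiple of $A_u$, and $H_u\le r'A_\rho$ by (5).

Let $I_0$ consist of $I\cap\partial S_0$ and all these top nodes $u$. Then $(S_0,I_0)$ is a $(d,r')$-problem. At each top node $u$, give it the number $z_u=H_u$ and the bit $y_u$ computed in $S_u$. Its outputs are then exactly those of $(S,I)$.

In a template for $(S_0,I_0)$, the counter variables of $u$ stand for $[H_u\ge j]$ and $[H_u^+\ge j]$. Replace them by the corresponding templates for $S_u$. Each plain variable belongs to the frontier of only one of the pieces, so the resulting cost is at most $B(d,r')^2$. ∎

### 6.2 Reducing the range

**Lemma 11.** $B(d,r)\le(2^dr)^{O(1)}\,B(d,4\cdot16^d)$.

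*Proof.* Fix a $(d,r)$-problem $(S,I)$, an output $Q$ and a threshold $t$. Put $E=4^dA_\rho$. By (5), $Z\le Q\le Z+E$. So $Z$ decides $[Q\ge t]$ unless
$$t-E\le Z<t.\tag{6}$$
In Steps 1–3 we assume (6).

*Step 1: nodes of large weight.* Let $I'=\{u\in I:A_u\le E\}$. For $u\in I\setminus I'$, condition (6) gives
$$y_u=[Z+A_uy_u\ge t].\tag{7}$$

*Step 2: a smaller problem.* Put $k=4^{d+1}$ and $\mu=kE$. By Lemma 6(ii), $|I'|<k$. For a *shift* $s\in\{0,E,\dots,(k-1)E\}$ and $u\in I'$, write
$$z_u+s=\mu q_u+z'_u,\qquad 0\le z'_u<\mu.$$
Here $0\le q_u\le r$. Since $A_u$ divides $E$, it divides $z'_u$. Thus the same word, the same bits $y_u$ and the numbers $z'_u$ form an input to the $(d,4\cdot16^d)$-problem $(S,I')$. If $Q'$ is its corresponding output, then
$$Q=Q'+V_s,\qquad V_s=\sum_{u\in I\setminus I'}z_u+\sum_{u\in I'}(\mu q_u-s).$$
Each summand of $V_s$ is a nondecreasing function of a single $z_u$. So the sum rule expresses $[V_s\ge p]$ in the original counter variables.

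Call $s$ *safe* if $z'_u<\mu-E$ for all $u\in I'$. Each $u$ rules out exactly one of the $k$ shifts. Hence a safe shift exists.

*Step 3: reading the smaller input.* For $u\in I'$ and $0\le q\le r$, put
$$C_{s,u,q}=[z_u\ge\mu q-s]\wedge[Z-z_u\ge t+s-\mu(q+1)].$$
This is a positive combination of counter variables, since $Z-z_u$ is the sum of the other counters.

Suppose $C_{s,u,q}$ holds. Its second conjunct and $Z<t$ give $z_u+s<\mu(q+1)$. Together with the first conjunct, this yields $q=q_u$.

Conversely, if $s$ is safe, then $C_{s,u,q_u}$ holds, because
$$Z-z_u\ge t-E-(\mu q_u+z'_u-s)>t+s-\mu(q_u+1).$$

Thus $\Gamma_s=\bigwedge_{u\in I'}\bigvee_qC_{s,u,q}$ holds for at least one shift. Whenever $\Gamma_s$ holds, we have, for $u\in I'$ and $\varepsilon\in\{0,1\}$,
$$[z'_u+\varepsilon A_uy_u\ge j]=\bigvee_{q=0}^{r}\big(C_{s,u,q}\wedge[z_u+\varepsilon A_uy_u\ge j+\mu q-s]\big).\tag{8}$$

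*Step 4: the template.* Take a template for $[Q'\ge j]$. Replace its counter variables using (8), and its plain variables $y_u$ with $u\in I\setminus I'$ using (7). Call the result $\Psi_{s,j}$. The required template is
$$[Z\ge t]\vee\Big([Z\ge t-E]\wedge\bigvee_{s}\bigvee_{p}\big(\Gamma_s\wedge[V_s\ge p]\wedge\Psi_{s,t-p}\big)\Big),$$
where $p$ ranges over the possible values of $V_s$.

This is correct when (6) fails. Suppose (6) holds. An inner disjunct is false if $\Gamma_s$ is false, and is otherwise $\approx[V_s\ge p]\wedge[Q'\ge t-p]$. So all inner disjuncts are $\approx\mathsf{ff}$ if $Q<t$. If $Q\ge t$, then a safe shift $s$ and $p=V_s$ give a disjunct $\approx\mathsf{tt}$.

Finally, we bound the cost. The value $V_s$ is a multiple of $A_\rho$ with $|V_s|\le(2^dr)^{O(1)}A_\rho$, so there are $(2^dr)^{O(1)}$ pairs $(s,p)$. By the sum rule, each Boolean combination introduced above has length $(2^dr)^{O(1)}$. In each $\Psi_{s,j}$ we replace at most $(1+|I|)\,B(d,4\cdot16^d)$ variable occurrences. The replacements contain no plain variables. The bound follows. ∎

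### 6.3 Proof of Proposition 7(a)

Put $f(d)=B(d,4\cdot16^d)$. Lemmas 9–11 give $f(1)=O(1)$ and
$$f(2d)\le2^{O(d)}f(d)^2.$$
Thus $(\log f(d))/d$ increases by at most a constant when $d$ doubles. Hence $f(d)\le2^{O(d\log(2d))}$ for all powers of two $d$.

Let $d$ be the least power of two greater than $L$, so that $d=O(\log n)$. The entire subtree of any node $v$ is a $d$-piece with empty frontier. Its outputs are $c(v)$ and $c^+(v)$, and its templates contain no variables.

Expanding a gate $\mathsf F\sigma_u$ adds at most $N+2$ nodes and duplicates no argument. The templates therefore expand to tests of length at most $(N+2)f(d)=n^{O(\log\log n)}$. ∎

This completes the proof of Theorem 1.

## 7. Automata

A weak alternating automaton has *height* $i$ if every path switches at most $i-1$ times between accepting and rejecting states. We use two results from [12, §§7–8].

**(A1)** A formula of DAG size $k$ has an equivalent very weak alternating automaton with at most $2k$ states. For a $\Delta_2$-formula, this automaton has height 2.

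**(A2)** Formulas in $\Pi_2$ have deterministic Büchi automata, and formulas in $\Sigma_2$ have deterministic co-Büchi automata. In a weak alternating automaton of height 2, the language accepted from any single state has a deterministic automaton of one of these two kinds.

*Proof of Corollary 2.* The first claim follows from Theorem 1(b) and (A1).

By (A2), each disjunct in Theorem 1 is the intersection of a deterministic Büchi language and a deterministic co-Büchi language. The product of all these automata is a deterministic Rabin automaton with one pair per disjunct. So the Rabin index of the language is $n^{O(1)}$.

The language also has a deterministic parity automaton with $2^{2^{O(n)}}$ states [14, 11]. By [4], the priorities of a deterministic parity automaton can be reassigned, preserving its language, so that their number is at most linear in the Rabin index of that language. The resulting parity condition is a Rabin condition with $n^{O(1)}$ pairs. ∎

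## 8. The lower bound for shared inputs

*Proof of Theorem 3.* Over propositions $a$ and $p$, define
$$\eta_0=a,\qquad\eta_{i+1}=\eta_i\wedge\big(\mathsf X^ip\vee\neg\mathsf{GF}(\eta_i\wedge\mathsf X^ip)\big),\qquad\varphi_n=\mathsf{GF}(\eta_n\wedge\mathsf X^{n-1}p).$$
Passing from $i$ to $i+1$ adds boundedly many subformulas to those of $\eta_i$, $\mathsf X^ip$ and their negations. So $\varphi_n$ has DAG size $O(n)$.

Encode a number $j\in[0,2^n)$ by a block of $n$ letters. The proposition $a$ holds only at the first letter, and $p$ spells $j$ in binary, most significant bit first.

Consider an infinite concatenation of blocks, and let $j^*$ be the largest number that occurs infinitely often. We claim that, up to finitely many positions, $\eta_i$ holds exactly at the starts of the blocks that agree with $j^*$ on their first $i$ bits.

This is clear for $i=0$. If it holds for $i$, then by maximality $\mathsf{GF}(\eta_i\wedge\mathsf X^ip)$ is true exactly when the next bit of $j^*$ is 1. In that case $\eta_{i+1}$ selects the matching blocks whose next bit is 1. Otherwise $\eta_{i+1}$ agrees with $\eta_i$, and almost all matching blocks have next bit 0. This proves the claim. Hence $\varphi_n$ holds exactly when $j^*$ is odd.

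Suppose the language of $\varphi_n$ is a Boolean combination of languages $L_1,\dots,L_k$ of complete deterministic Büchi automata. We show that $k\ge2^n-1$, by a chain argument in the style of Wagner [15].

Let $G_j$ be the labelled graph on the states of the product automaton whose edges are given by reading the blocks $0,\dots,j$. Choose a reachable bottom strongly connected component $C_{2^n-1}$ of $G_{2^n-1}$. Going downwards, choose a bottom strongly connected component $C_{j-1}\subseteq C_j$ of $G_{j-1}$. This is possible because $C_j$ is closed under the edges of $G_{j-1}$.

Let $w_j$ be a concatenation of blocks that leads to $C_j$ and then stays in $G_j$, traversing every edge of that component infinitely often. The sets of edges traversed infinitely often increase with $j$. So do the sets of product states visited infinitely often, including those visited inside blocks. Therefore the sets
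$$Y_j=\{i:w_j\in L_i\}$$
form an increasing chain.

The largest number occurring infinitely often in $w_j$ is $j$. So $w_j$ and $w_{j+1}$ disagree on $\varphi_n$, which forces $Y_j\ne Y_{j+1}$. Thus $k\ge2^n-1$.

By (A2), a $\Delta_2$-formula of DAG size $k$ defines a Boolean combination of at most $k$ deterministic Büchi languages. So does a weak alternating automaton of height 2 with $k$ states. Both claims follow. ∎

By (A1), $\varphi_n$ has a very weak alternating automaton with $O(n)$ states over four letters. The upper bounds of [12, §§7.4, 8] are therefore tight up to the constant in the exponent. The worst-case cost is $2^{\Theta(n)}$ both for normalising formulas of DAG size $n$ into DAGs, and for reducing $n$-state very weak alternating automata over four letters to height 2.
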